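\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{theoreme}{Th\'eor\`eme}
\theoremstyle{remark}
\newtheorem{numrmk}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\cc}}
\newcommand{\GC}{G_{\cc}}
\newcommand{\Ss}{\mathfrak s}
\newcommand{\Rr}{\mathfrak r}
\newcommand{\Tt}{\mathfrak t}
\newcommand{\Bb}{\mathfrak b}
\newcommand{\Nn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
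\DeclareMathOperator{\im}{Im}

\title{Invariant K\"ahler Structures on Moduli Spaces of Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact, simple, simply connected Lie group $G$, we prove that every
$LG$-invariant K\"ahler polarization of the moduli space of flat connections
over a surface of genus $g$ with one boundary circle comes, up to an equivariant
diffeomorphism, from a unique Riemann surface of genus $g$. This is a converse to
a theorem of Donaldson. It arises as the case of equality in the bound
$\dim M\ge b_3(M)\dim G$, which we establish for a class of quasi-Hamiltonian
spaces $M$.
\end{abstract}

\begin{center}
\textbf{Structures k\"ahl\'eriennes invariantes sur les espaces de modules de connexions plates}
\end{center}

\begin{quote}\small
\textbf{R\'esum\'e.} Pour un groupe de Lie $G$ compact, simple et simplement
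connexe, nous montrons que toute polarisation k\"ahl\'erienne $LG$-invariante de
l'espace des modules de connexions plates sur une surface de genre $g$ bord\'ee
par un cercle provient d'une unique surface de Riemann de genre $g$.
\end{quote}

\section*{Version fran\c caise abr\'eg\'ee}

Soit $\M$ un $LG$-espace hamiltonien propre et connexe, muni d'une structure
k\"ahl\'erienne invariante, et soit $M=\M/\Omega G$ l'espace quasi-hamiltonien
associ\'e. Nous prolongeons l'action au groupe complexe $L\GC$. Un
th\'eor\`eme d'annulation sur un quotient symplectique fournit une orbite dense,
dont le stabilisateur d\'efinit une courbe alg\'ebrique. On majore le genre de
cette courbe par un calcul d'indice, et on le minore \`a l'aide de $\pi_3(M)$.

\begin{theoreme}
Supposons que $M$ soit $2$-connexe, que le centre de $G$ agisse trivialement, et
qu'un point de moment $\rho/h^\vee$ ait un stabilisateur fini. Alors
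$\dim M\ge b_3(M)\dim G$. En cas d'\'egalit\'e, $L\GC$ agit transitivement sur $\M$.
\end{theoreme}

\begin{theoreme}
Soit $\M_g$ l'espace des modules de connexions plates sur une surface de genre
$g$ bord\'ee par $S^1$. Pour toute structure k\"ahl\'erienne invariante sur
$\M_g$, il existe une unique surface de Riemann $\Sigma$ de bord $S^1$ telle que
$\M_g$ soit biholomorphe, de fa\c con \'equivariante, \`a $L\GC/\GC(\Sigma)$.
Cette surface est de genre $g$.
\end{theoreme}

\section{Introduction}

Let $G$ be a compact, simple and simply connected Lie group of dimension $d$.
The flat $G$-connections over an oriented surface of genus $g$ with boundary
$S^1$, modulo the gauge transformations that are trivial on the boundary, form
an infinite dimensional symplectic manifold $\M_g$ on which the loop group
acts. We determine all of its invariant K\"ahler polarizations.

We first recall the setting. Fix a real number $s\ge1$. Let $LG$ be the group of
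loops of Sobolev class $s$, and $\Omega G$ the subgroup of based loops. The space
$L\Gg^*$ of $\Gg$-valued one-forms of class $s-1$ on $S^1$ carries the gauge
action $k\cdot\mu=\Ad_k\mu-dk\,k^{-1}$, and is paired with $L\Gg$ through the basic
inner product $(\cdot,\cdot)$. A \emph{proper Hamiltonian $LG$-space} is a
connected Hilbert manifold $\M$ with a smooth $LG$-action, an invariant weakly
symplectic form $\omega$, and a proper equivariant map $\Phi:\M\to L\Gg^*$ such
that $\omega(\xi_\M,\cdot)=-d\la\Phi,\xi\ra$. Here
$\xi_\M(m)=\frac{d}{d\tau}|_{0}\exp(\tau\xi)m$. By \cite{AMM}, the quotient
$M=\M/\Omega G$ is a compact quasi-Hamiltonian $G$-space, whose moment map
$\Phi_M:M\to G$ pulls the Cartan 3-form back to an exact form, and
\begin{equation}\label{eq:fibre}
\M=\{(x,\mu)\in M\times L\Gg^*:\ \Phi_M(x)=\Hol(\mu)\}.
\end{equation}
The form $\omega$ is the sum of a two-form on $M$ and a universal two-form on
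$L\Gg^*$. For $\M=\M_g$ one has $M=G^{2g}$, and $\Phi_M$ is the product of
commutators \cite{AMM,MW1}.

Behrend, Xu and Zhang \cite{BXZ} constructed the basic gerbe over $G/G$ from the
Morita equivalence that underlies \eqref{eq:fibre}; see also \cite{Xu}. This
gerbe governs the prequantization of such spaces. The next step in geometric
quantization is the choice of a polarization. By a \emph{K\"ahler structure} on
$\M$ we mean a structure of complex Hilbert manifold whose tensor $J$ is
$LG$-invariant and makes $\omega(\cdot,J\cdot)$ symmetric and positive definite.

The known K\"ahler structures on $\M_g$ come from the Hodge star of a conformal
structure. Let us call \emph{Riemann surface with boundary $S^1$} a compact
connected bordered Riemann surface $\Sigma$ together with an orientation
preserving homeomorphism $S^1\to\partial\Sigma$. Write
$\GC(\Sigma)\subset L\GC$ for the group of loops that extend holomorphically over
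$\Sigma$. When the boundary is smoothly parametrized, Donaldson \cite{D} proved
that the Hodge star makes $\M_g$ biholomorphic to $L\GC/\GC(\Sigma)$; see
\cite[\S3]{W} for Sobolev loops and \cite{PS} for the disc. Polarizations of
conformal origin are the ones used to quantize Chern--Simons theory
\cite{ADW,H}, and one would like to know whether there are others. If $G$ is
replaced by $U(1)$ there are: every point of the Siegel half-space gives one,
whether or not it is a Jacobian. For nonabelian $G$, the closest result that we
know is infinitesimal and concerns closed surfaces. Narasimhan and Ramanan
\cite{NR} showed that the deformations of the smooth compact moduli spaces of
vector bundles with fixed determinant are those of the curve.

In this paper we prove that there are no others. \emph{Every K\"ahler structure
makes $\M_g$ equivariantly biholomorphic to $L\GC/\GC(\Sigma)$ for a unique
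Riemann surface $\Sigma$ with boundary $S^1$, and $\Sigma$ has genus $g$}
(Theorem \ref{thm:main}). For $s>3/2$, the surfaces that occur are exactly those
whose boundary is parametrized by a diffeomorphism of class $s$. We do not assume
that $J$ is close to a standard structure, or deformable to one, or homogeneous.
The result is the case of equality in a bound $\dim M\ge d\,b_3(M)$, which holds
for a class of 2-connected spaces (Theorem \ref{thm:general}).

Our method is to study the orbits of the complex loop group. A suitable
symplectic quotient of $\M$ is a weak Fano orbifold, and this forces $L\GC$ to have
an orbit whose complement has codimension at least two. The stabilizer of a point
of this orbit defines a possibly singular algebraic curve. An index computation
bounds the arithmetic genus of the curve from above, while $\pi_3(M)$ bounds its
first Betti number from below. For $M=G^{2g}$ the two bounds meet, so the curve
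is smooth.

Two of our tools are adapted from earlier work. The completion of $T\M$ at the
Sobolev exponent $\half$ is due to Loizides, Meinrenken and Song \cite{LMS}. The
passage from a Lie algebra of Laurent series to a sheaf on a curve is due to
Ostapenko \cite{O} and Abedin \cite{A}, following the Krichever
correspondence \cite{Mu}.

\section{The action of the complex loop group}

Throughout, $\M$ is a proper Hamiltonian $LG$-space with a K\"ahler structure $J$,
and $|v|^2=\omega(v,Jv)$. Let $H^t$ be the Sobolev space of complex functions on
$S^1$, with norm $\|\cdot\|_t$, and let $V^t=H^t\otimes\gc$. We write elements of
$V^t$ as $\zeta=\xi+i\eta=\sum\zeta_nz^n$, where $\xi,\eta$ are $\Gg$-valued. A
subscript $\le n$ denotes the subspace on which the Fourier coefficients of index
$>n$ vanish. For $m\in\M$ put
$$a_m(\zeta)=\xi_\M(m)+J\eta_\M(m),\qquad \Ss_m=\ker a_m .$$
The map $a_m$ is complex linear. With $\mu=\Phi(m)$, the moment map condition
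gives $\omega(\xi_\M,\eta_\M)=\sigma_\mu(\xi,\eta)$, where
$$\sigma_\mu(\xi,\eta)=\int_{S^1}(\xi,d\eta)-\la\mu,[\xi,\eta]\ra .$$
We extend $\sigma_\mu$ complex bilinearly, and set
$Q_\mu(\zeta)=\sigma_\mu(\xi,\eta)=\pi\sum n|\zeta_n|^2-\la\mu,[\xi,\eta]\ra$. Then
\begin{equation}\label{eq:key}
\la d\Phi(a_m\zeta),\eta\ra=Q_\mu(\zeta)-|\eta_\M|^2 .
\end{equation}
Since $\xi_\M=-J\eta_\M$ on $\Ss_m$, we also have
\begin{equation}\label{eq:stab}
Q_\mu(\zeta)=|\xi_\M|^2=|\eta_\M|^2,\qquad \sigma_\mu(\zeta,\zeta')=0,
\qquad\forall\,\zeta,\zeta'\in\Ss_m .
\end{equation}

\subsection{Change of Sobolev exponent}

For every $t>\half$, formula \eqref{eq:fibre} defines a Hamiltonian space $\M^t$
for the group $LG^t$ of loops of class $t$, and $\M=\M^s$. Cover $M$ by finitely
many open sets over which $\M\to M$ has a section given by a smooth family of
smooth connections. Let $Y$ be the disjoint union of the images of these
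sections, and $Y_0\subset Y$ a compact subset that still maps onto $M$.

For $y\in Y$, the map $(\eta,v)\mapsto\eta_\M+v$ presents $T_y\M$ as a quotient of
$H^s(S^1,\Gg)\oplus T_yY$. Its kernel has dimension $d$. The kernel consists of
smooth vectors, because $d\eta+[\mu,\eta]=d\Phi(v)$ on it. For any real $t$, let
$T_y^t$ be the quotient of $H^t(S^1,\Gg)\oplus T_yY$ by this kernel, identified
with the $L^2$-orthogonal complement of the kernel. These spaces form an
interpolation scale, and $T^t_y=T_y\M^t$ for $t>\half$. The map $d\Phi$ is
Fredholm from $T_y^t$ to the forms of class $t-1$, of real index $\dim M-d$.

\begin{lem}\label{lem:scale}
For $1-s\le t\le s$, the operator $J_y$ is bounded on $T^t_y$ and depends smoothly
on $y$. The norm $|\cdot|$ is equivalent to the norm of $T_y^{1/2}$.
\end{lem}

\begin{proof}
The form $\omega$ defines a map $T^t_y\to(T_y^{1-t})^*$. Its principal part is the
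derivative on $S^1$, so it is Fredholm of index zero. A vector in its kernel is
killed by $d\Phi$, hence is smooth, hence vanishes. So the map is an isomorphism.
Since $J$ is skew for $\omega$, its boundedness on $T^s_y$ implies its boundedness
on $T_y^{1-s}$, with smooth dependence on $y$. Interpolation gives the first
claim. Finally $\omega(\cdot,J\cdot)$ is a positive isomorphism from $T_y^{1/2}$ to
its dual, which gives the second.
\end{proof}

Thus $J$ extends to a smooth invariant tensor on $\M^t$ for $\half<t\le s$. By
density its Nijenhuis tensor vanishes, and \eqref{eq:key} and \eqref{eq:stab}
remain valid.

\begin{lem}\label{lem:fred}
There are $0<\epsilon<\half$ and $N\ge1$ with the following property. For
$y\in Y_0$ and $|t-\half|\le\epsilon$, the map $a_y:V^t_{\le0}\to T^t_y$ is injective on
$V^t_{\le-N}$, and is Fredholm of complex index $d-\half\dim M$. For
$u=\half+\epsilon$, the map $a_m:V^u_{\le 0}\to T_m\M^u$ is Fredholm of this index at every
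$m\in\M^u$.
\end{lem}

\begin{proof}
Define a real linear operator $L:V^t_{\le-N}\to(V^{1-t}_{\le-N})^*$ by
$L\zeta(\zeta')=\la d\Phi(a_y\zeta),\im\zeta'\ra$. It is bounded for $0\le t\le1$. If $N$ is
large, \eqref{eq:key} gives $-L\zeta(\zeta)\ge-Q_\mu(\zeta)\ge c\|\zeta\|_{1/2}^2$, uniformly
on $Y_0$. So $L$ is invertible for $t=\half$. By \v Sne\u\i berg's theorem
\cite{Sn}, an operator on an interpolation scale that is invertible at an
interior point is invertible on an interval around it, whose size depends only
on the norms involved. This provides $\epsilon$.

Now $L$ is the composition of $a_y$, of $d\Phi$, and of a surjection with kernel of
dimension $(2N-1)d$. Hence $a_y$ is injective on $V^t_{\le-N}$ and is Fredholm
there, of real index $-\dim M-(2N-2)d$. Adding the $Nd$ remaining complex
dimensions gives the stated index.

Finally let $m=ky$ with $k\in LG^u$, so that $a_m=k_*\circ a_y\circ\Ad_k^{-1}$. On
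$V^u_{\le0}$, the map $\Ad_k^{-1}$ differs from its Toeplitz compression by a compact
operator, as one sees by approximating its entries by Laurent polynomials. The
compression is therefore Fredholm, and its index is zero since $LG^u$ is
connected.
\end{proof}

We fix this exponent $u\in(\half,1)$.

\subsection{Integration}

\begin{prop}\label{prop:action}
For $t=u$ and $t=s$, the space $\M^t$ is a complex manifold, and the action of
$LG^t$ extends to a holomorphic action of $L\GC^t$ with infinitesimal action $a$.
\end{prop}

\begin{proof}
Since $J$ is invariant and its Nijenhuis tensor vanishes, $a$ is an action of the
Lie algebra $V^t$ by vector fields that preserve $J$. It defines a flat connection
on the bundle $L\GC^t\times\M^t\to L\GC^t$, whose base is simply connected. So $a$
integrates once we know that the time dependent vector field $a(\zeta(\tau))$ is
complete for every smooth path $\zeta:[0,1]\to V^t$.

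Write an integral curve as $k(\tau)y(\tau)$, with $y$ starting in $Y_0$. The equations
are
$$k^{-1}\dot k=\eta,\qquad(\eta,\dot y)=a_y(\Ad_k^{-1}\zeta)\in T^t_y .$$
Embed $G$ in a unitary group. Lemma \ref{lem:scale} and the product estimate
$\|ff'\|_r\le C(\|f\|_r\|f'\|_\infty+\|f\|_\infty\|f'\|_r)$ give, near $Y_0$,
$$\|\eta\|_r+\|\dot y\|\le C\|k\|_r,\qquad 0\le r\le t .$$
The case $r=0$ bounds $\dot y$. So $y$ stays in a fixed compact neighbourhood of
$Y_0$ for a time that does not depend on the initial point. It suffices to show
that $\|k\|_t$ stays finite during that time.

Since $k$ is unitary and $\eta$ is skew-Hermitian, the Hilbert--Schmidt norm of
$k(\theta)-k(\theta')$ grows at a rate at most that of $\eta(\theta)-\eta(\theta')$. The description
of $H^u$ by difference quotients then bounds $\|k(\tau)\|_u$ by
$C\|k(0)\|_u+C\int\|\eta\|_u$. By Gronwall's lemma $\|k\|_u$ stays bounded, and so does
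$\|\eta\|_\infty$. Hence $\|\dot k\|_t=\|k\eta\|_t\le C\|k\|_t$, and $\|k\|_t$ stays bounded too.

It remains to find holomorphic charts on $\M^u$. Given $y\in Y_0$, choose a finite
dimensional complex submanifold $W\subset\M^s$ through $y$ such that $T_yW$ is
complementary to $a_y(V^u_{\le-N})$ in $T_y^u$. The map
\begin{equation}\label{eq:chart}
V^u_{\le-N}\times W\to\M^u,\qquad(\zeta,w)\mapsto\exp(\zeta)\,w
\end{equation}
has complex linear differential and is a diffeomorphism near $(0,y)$. The
translates of these charts cover $\M^u$.
\end{proof}

\emph{Until Section \ref{sec:class} we work with the exponent $u$, and omit it
from the notation.}

\section{The dense orbit}

Let $T\subset G$ be a maximal torus, and $\mathfrak A\subset\Tt$ the open fundamental
alcove, viewed as a set of constant connections. It contains
$\mu_0=\rho/h^\vee$, where $\rho$ is the half-sum of the positive roots and $h^\vee$ is
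the dual Coxeter number. From now on we assume:
\begin{itemize}
\item[(H1)] $M$ is 2-connected;
\item[(H2)] the centre of $G$ acts trivially on $M$;
\item[(H3)] some point of $\Phi^{-1}(\mu_0)$ has a finite stabilizer.
\end{itemize}
By (H1), $\M$ is simply connected and $H^2_G(M,\mathbb Z)=0$. Equivariant line
bundles on $M$ are classified by their equivariant Chern class \cite{HY}.
Therefore
\begin{equation}\label{eq:pic}
\text{every $LG$-equivariant line bundle on $\M$ has an invariant continuous trivialization.}
\end{equation}

\subsection{K\"ahler quotients}

Call $\mu\in\mathfrak A$ \emph{regular} if all points of $Z_\mu=\Phi^{-1}(\mu)$ have finite
stabilizers. The cross-section $\Phi^{-1}(\mathfrak A)$ is a finite dimensional
Hamiltonian $T$-manifold, proper over $\mathfrak A$ \cite{MW1}. So the values that
are not regular lie in a locally finite union of hyperplanes. For regular $\mu$, the
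quotient $X_\mu=Z_\mu/T$ is a compact connected symplectic orbifold \cite{AMM}, with
symplectic form $\omega_\mu$.

Let $\Bb=\Tt_\cc\oplus\Nn\subset V_{\le0}$ be the subalgebra of loops whose constant term
lies in the negative Borel subalgebra of $\gc$; here $\Nn$ is the part where the
constant term is nilpotent. For every $\mu\in\mathfrak A$, the form $\sigma_\mu$ vanishes
on $\Bb$. Moreover $Q_\mu\le0$ on $\Bb$, with equality only on $\Tt_\cc$.

\begin{lem}\label{lem:red}
Let $\mu$ be regular. Near $Z_\mu$, the action of $\Bb$ defines a holomorphic
foliation whose local leaf spaces are orbifold charts of $X_\mu$. For this
complex structure $\omega_\mu$ is a K\"ahler form. Along a segment of regular
values, there is a $T$-equivariant trivialization of the family $Z_\mu$ that induces
biholomorphisms of the $X_\mu$.
\end{lem}

\begin{proof}
Let $m\in Z_\mu$. By Lemma \ref{lem:fred}, the map
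$d\Phi\circ a_m:i\Tt\oplus\Nn\to L\Gg^*$ is Fredholm of real index
$(d-\dim M)+(\dim M-d)=0$. It is injective by \eqref{eq:key}. So it is an
isomorphism. It follows that $a_m$ is injective on $\Bb$ and that
$T_mZ_\mu/a_m(\Tt)=T_m\M/a_m(\Bb)$. This proves the first claim.

For $v\in T_mZ_\mu$ write $Jv=v'+a_m\zeta$, with $v'\in T_mZ_\mu$ and $\zeta\in\Bb$. The
complex structure of $X_\mu$ is induced by $v\mapsto v'$. We have
$J(v-\eta_\M)=v'+\xi_\M$, and $T_mZ_\mu$ is $\omega$-orthogonal to the $LG$-orbit. Hence
$$\omega(v,v')=|v-\eta_\M|^2-Q_\mu(\zeta),\qquad
\omega(v_1,v_2)-\omega(v_1',v_2')=\re\sigma_\mu(\zeta_1,\zeta_2)=0 .$$
The first expression is positive unless $v\in a_m(\Tt)$. So $\omega_\mu$ is K\"ahler.

Given $\nu\in\Tt$, let $\zeta(m)\in i\Tt\oplus\Nn$ be the solution of
$d\Phi(a_m\zeta)=\nu$. The vector field $a_m\zeta(m)$ is $T$-invariant and its flow
carries $Z_\mu$ to $Z_{\mu+\tau\nu}$. It is tangent to the foliation, so the flow
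preserves the transverse complex structure.
\end{proof}

\begin{lem}\label{lem:fano}
There is a regular $\mu$ such that $X_\mu$ is nonempty and $H^q(X_\mu,\mathcal O)=0$
for all $q>0$.
\end{lem}

\begin{proof}
By (H1), $H_2(\M)$ is generated by the homology of a fibre $\Omega G$. So $\M$ has a
prequantum line bundle $\mathcal L$, equivariant for the basic central extension
of $LG$ at level one. Meinrenken and Woodward \cite{MW2} construct a line bundle
$\mathcal K$ on $\M$, equivariant at level $-2h^\vee$, whose restriction to
$\Phi^{-1}(\mathfrak A)$ is the canonical bundle of this symplectic manifold twisted by
the weight $-2\rho$. By \eqref{eq:pic}, $\mathcal K\otimes\mathcal L^{2h^\vee}$ is
equivariantly trivial. Restricting to $Z_\mu$ and dividing by $T$, we obtain
\begin{equation}\label{eq:c1}
c_1(X_\mu)=2h^\vee\big([\omega_\mu]+\kappa(\mu-\mu_0)\big),
\end{equation}
where $\kappa:\Tt^*\to H^2(X_\mu,\rr)$ is the characteristic map of the $T$-bundle
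$Z_\mu\to X_\mu$.

Choose a rational $\nu$ such that $\mu_0+\tau\nu$ is regular for all small $\tau>0$. By
Lemma \ref{lem:red}, the corresponding quotients are a single complex orbifold
$X$, with a single map $\kappa$. By \eqref{eq:c1} their K\"ahler classes are rational
for rational $\tau$, so $X$ is projective \cite{Ba}. As $\tau\to0$, these classes tend
to $c_1(X)/2h^\vee$. Hence $c_1(X)$ is nef. At the point given by (H3), $\Phi$ is a
submersion, so the volumes of the quotients are bounded below by a positive
constant. Hence $c_1(X)$ is big. The variety underlying $X$, with its orbifold
divisor, is a klt pair whose anticanonical class is $c_1(X)$. The
Kawamata--Viehweg vanishing theorem \cite[Theorem 2.70]{KM} now gives the result.
\end{proof}

\subsection{Invariant forms and divisors}

\begin{prop}\label{prop:dense}
The group $L\GC$ has an open orbit $U\subset\M$ whose complement is an analytic set
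of codimension at least two. The stabilizers of points of $U$ are connected, and
$\pi_3(U)\to\pi_3(M)$ is onto.
\end{prop}

\begin{proof}
In a chart \eqref{eq:chart}, let $p$ be the projection to $W$. The corank of $a$ is
constant on the fibres of $p$. It equals the corank of the holomorphic family of
finite rank maps $dp\circ a_w$, $w\in W$. As $\M$ is connected, the corank takes its
minimal value $q$ on a connected dense open set $U$. In each chart, the complement
of $U$ is the inverse image of a proper analytic subset of $W$.

\emph{We show that $q=0$.} Choose $\dim W-q$ vector fields $dp(a\zeta)$ on $W$ that are
generically independent. Contract them with a holomorphic volume form, divide by
the greatest common divisor of the coefficients, and pull back by $p$. This gives
a local holomorphic $q$-form on $\M$, with no zeros in codimension one, whose
kernel at a general point is the image of $a$. By Hartogs' theorem (see \cite{Ra}
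for Banach manifolds), two such forms differ by a unit. They therefore define an
equivariant holomorphic line bundle $\N$, and an invariant $\N$-valued $q$-form
$\Theta$ whose contraction with every $a\zeta$ is zero.

By Lemma \ref{lem:red}, $\N$ and $\Theta$ descend to the orbifold $X_\mu$ of Lemma
\ref{lem:fano}, and $\Theta$ remains nonzero. By \eqref{eq:pic}, $\N$ becomes a
topologically trivial line bundle on the underlying variety. It is then
holomorphically trivial, since $H^1(X_\mu,\mathcal O)=0$. So $X_\mu$ has a nonzero
holomorphic $q$-form. Hodge symmetry \cite{Ba} gives $H^q(X_\mu,\mathcal O)\ne0$, whence
$q=0$. Thus all orbits in $U$ are open, and $U$ is a single orbit.

\emph{We show that $\M\setminus U$ has no part of codimension one.} Suppose that this
part $\Delta$ is not empty, and let $\N=\mathcal O(\Delta)$. The smooth locus of $\Delta$ projects
to an invariant submanifold of $M$. By \eqref{eq:pic}, stabilizers act trivially
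on its normal bundle. At a point of principal orbit type of this submanifold,
the whole slice representation in $M$ is therefore trivial. Such a point is
principal in $M$, so its stabilizer is finite by (H3).

Let $m\in\Delta$ lie over it. The space $d\Phi(T_m\Delta)$ contains the tangent space of the
gauge orbit. So it is closed, and any $\eta$ that annihilates it lies in $L\Gg$.
Since $a_m(i\eta)\in T_m\Delta$, Eq.~\eqref{eq:key} gives $\eta_\M(m)=0$, hence $\eta=0$. Thus
$\Phi|_\Delta$ is a submersion at $m$, and $\Phi(\Delta)$ contains a regular $\mu\in\mathfrak A$.
Then $\Delta$ descends to a nonzero effective divisor on the compact K\"ahler orbifold
$X_\mu$, and its class is zero by \eqref{eq:pic}. This is impossible.

By general position, $\pi_1(U)=\pi_1(\M)=0$ and $\pi_3(U)\to\pi_3(\M)$ is onto. As $L\GC$ is
connected, the first fact shows that the stabilizers are connected. Finally the
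boundary map $\pi_3(M)\to\pi_2(\Omega G)=\pi_3(G)$ is induced by $\Phi_M$. It vanishes because
the Cartan 3-form becomes exact on $M$. So $\pi_3(\M)\to\pi_3(M)$ is onto.
\end{proof}

Hypothesis (H3) will not be used again. Note that Proposition \ref{prop:dense}
also holds when $M$ is a point, since $LG$ is then transitive.

\section{The curve of a stabilizer}

Fix $m\in U\cap Y_0$. Let $S\subset L\GC$ be its stabilizer, with Lie algebra $\Ss=\Ss_m$. Let
$D=\{|z|>1\}\cup\{\infty\}$, and consider the Lie algebra
$$\Rr=\bigcup_n\ \Ss\cap V_{\le n}\ \subset\ \gc((z^{-1})).$$
Its elements extend continuously to $\overline D\setminus\infty$ and meromorphically to $D$.

\subsection{Evaluation at points}

The map $a_m$ is onto. By Lemma \ref{lem:fred}, there is a finite dimensional space
$E$ of Laurent polynomials such that $a_m:V^t_{\le-N}\oplus E\to T_m^t$ is an isomorphism
for $t=u$. For $t=1-u$ this map has index zero and dense range, so it is an
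isomorphism as well. Let $\Pi$ be the projection onto $\ker a_m$ along $V_{\le-N}\oplus E$.
It is bounded for both exponents $\half\pm\epsilon$, and $\Pi-1$ takes values in some
$V_{\le N'}$. In particular $\Rr$ is dense in $\Ss$. For $x\in\gc$ and $n\ge1$, it contains an
element
\begin{equation}\label{eq:lead}
\Pi(z^nx)=z^nx+w_n,\qquad w_n\in V_{\le N'},\quad\|w_n\|_u=O(n).
\end{equation}

\begin{lem}\label{lem:eval}
For distinct points $p_1,\dots,p_l$ of $\overline D\setminus\infty$, the evaluation map
$\Rr\to\gc^{\,l}$ is onto.
\end{lem}

\begin{proof}
Suppose that $\lambda(\zeta)=\sum_i\lambda_i(\zeta(p_i))$ vanishes on $\Rr$, where $\lambda_i\in\gc^*$. By
\eqref{eq:lead}, $\sum_ip_i^n\lambda_i(x)=O(n)$ for all $x$. So $\lambda_i=0$ whenever $|p_i|>1$.
We may thus assume that all $p_i$ lie on $S^1$. Then $\lambda$ vanishes on $\Ss$. Suppose
that $\lambda\neq0$, and normalize it by $\sum|\lambda_i|^2=1$.

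By \eqref{eq:stab} and Lemma \ref{lem:scale}, we have
$Q_\mu(\zeta)\ge c\|\zeta\|_{1/2}^2-C\|\zeta\|_0^2$ on $\Ss$. Hence there is $0<\beta<1$ with
\begin{equation}\label{eq:contract}
\sum_{j<0}|j|\,|\zeta_j|^2\le\beta^2\sum_{j>0}j\,|\zeta_j|^2+C\|\zeta\|_0^2,\qquad\forall\zeta\in\Ss .
\end{equation}
Write $\lambda(\zeta)=\sum_j(\zeta_j,\bar c_j)$. The vectors $c_j\in\gc$ are bounded. Since the $p_i$
are distinct, $\sum_{j=n}^{n^2}|c_{\pm j}|^2/j=\log n+O(1)$. For large $n$ put
$$v=\sum_{j=n}^{n^2}j^{-1}c_jz^j,\qquad w=\Pi v-v\in V_{\le N'}.$$
Both $\lambda(v)$ and $\sum j|v_j|^2$ are $\log n+O(1)$. We have
$\|v\|_{1/2-\epsilon}=O(n^{-\epsilon})$ and $\|v\|_{1/2+\epsilon}=O(n^{2\epsilon})$, so $w$ obeys the same bounds.
By the Cauchy--Schwarz inequality, the modes of $w$ with $|j|<n$ or $|j|>n^2$ then
contribute $O(1)$ to $\lambda(w)$. By \eqref{eq:contract} applied to $v+w$, the other
modes contribute at most $\beta\log n+O(1)$ in absolute value. So
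$|\lambda(\Pi v)|\ge(1-\beta)\log n-O(1)$, a contradiction.
\end{proof}

\subsection{A sheaf of Lie algebras}

As in \cite{O,A}, we consider the algebra of multipliers
$$R=\Big\{f\in\bigcup_nH_{\le n}:\ f\Rr\subset\Rr\Big\}\subset\cc((z^{-1})).$$
To produce elements of $R$, recall that the algebra of $d\times d$ matrices has a
multilinear polynomial whose values are scalar and not all zero \cite{Rz}. By
Burnside's theorem, $\mathrm{End}(\gc)$ is spanned by products of operators $\ad x$.
Substituting such products in the polynomial, we find a nonzero invariant
multilinear form $\mathsf p$ on $\gc$ such that $\mathsf p(x_1,\dots,x_l)\,\mathrm{id}$ is a fixed
polynomial in the $\ad x_i$. Hence
$$\mathsf p(\zeta_1,\dots,\zeta_l)\in R,\qquad\forall\zeta_1,\dots,\zeta_l\in\Rr .$$

By \eqref{eq:lead}, $R$ has elements of every large degree in $z$. The domain
$R\cap H_{\le0}$ embeds linearly in some $\Ss\cap V_{\le n}$. So it is finite dimensional, and
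equals $\cc$. It follows \cite{Mu} that $R$ is the coordinate ring of $C\setminus\infty$, where
$C$ is an integral projective curve and $\infty$ is a smooth point with completed
local ring $\cc[[z^{-1}]]$. Evaluation defines a continuous map
$\iota:\overline D\to C$, holomorphic on $D$.

\begin{lem}\label{lem:curve}
\begin{enumerate}
\item The map $\iota$ is injective.
\item For each $p\in D\setminus\infty$ there is $f\in R$ with $|f(p)|>\max_{S^1}|f|$.
\item The $R$-module $\Rr$ is finitely generated. For $p\in\overline D\setminus\infty$ it is free near
$\iota(p)$, and evaluation identifies its fibre there with $\gc$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:eval}, the functions $\mathsf p(\zeta_1,\dots,\zeta_l)$ separate points. This
gives (1). For (2), fix $x\in\gc$ and $\zeta_2,\dots,\zeta_l\in\Rr$ with
$\mathsf p(x,\zeta_2(p),\dots,\zeta_l(p))\ne0$, and take $\zeta_1=\Pi(z^nx)$. The value at $p$ grows
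exponentially in $n$, while the maximum on $S^1$ is $O(n)$.

The linear forms $\mathsf p(\cdot,x_2,\dots,x_l)$ span a nonzero invariant subspace of
$\gc^*$, hence all of it. Choose $d$ of them that form a basis, and lift their
arguments to $\Rr$ through evaluation at $p$. This gives pointwise linear maps
$\ell_i:\Rr\to R$. Choose $\zeta_1,\dots,\zeta_d\in\Rr$ whose values at $p$ form a basis. Then
$\delta=\det\ell_i(\zeta_j)\in R$ does not vanish at $p$, and Cramer's rule gives
$\delta\Rr\subset\bigoplus R\zeta_j$. This proves (3).
\end{proof}

Gluing $\Rr$ with $\gc[[z^{-1}]]$ at $\infty$, we get a torsion free sheaf $\E$ of Lie
algebras on $C$, of rank $d$. We have $H^0(\E(n\infty))=\Ss\cap V_{\le n}$, and $a_m$ maps $V_{\le n}$
onto $T_m\M$ for large $n$. So Lemma \ref{lem:fred} gives
\begin{equation}\label{eq:chi}
\chi(\E)=d-\tfrac12\dim M .
\end{equation}
Let $B\subset C$ be the set of points where $\E$ is not locally free or has a degenerate
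Killing form. It is finite and disjoint from $\iota(\overline D)$. Semisimple Lie algebras
are rigid, so $\E$ is \'etale locally isomorphic to $\mathcal O\otimes\gc$ outside $B$ (see
\cite[Theorem 2.11]{A}).

Let $C'\to C$ be the normalization at the points of $B$ only, and let $R'\supset R$ be the
coordinate ring of $C'\setminus\infty$. Near each point of $\overline D\setminus\infty$, an element of $R'$ is
a quotient of elements of $R$ with nonvanishing denominator. So
$R'\subset\bigcup H_{\le n}$. We denote by $p_a$ the arithmetic genus of $C'$, and by $b$ its
first Betti number.

\begin{prop}\label{prop:upper}
We have $d\,b\le2d\,p_a\le\dim M$. If $d\,b=\dim M$, then $B$ is empty and $C$ is
smooth of genus $\dim M/2d$.
\end{prop}

\begin{proof}
The module $R'\Rr$ defines a vector bundle $\E'$ of Lie algebras on $C'$. The
determinant of its Killing form is a nonzero section of $(\det\E')^{-2}$. So
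$\deg\E'\le0$, and
$$\chi(\E)\le\chi(\E')=\deg\E'+d(1-p_a)\le d(1-p_a).$$
With \eqref{eq:chi}, this gives $2d\,p_a\le\dim M$. If equality holds, then $R'\Rr=\Rr$,
so that $R'=R$, and the Killing form is nondegenerate everywhere. So $B$ is empty.

Let $\tilde g$ be the genus of the normalization of $C'$. If $x\in C'$ has $r_x$ branches and
delta invariant $\delta_x$, then $b=2\tilde g+\sum(r_x-1)$ and $p_a=\tilde g+\sum\delta_x$. We have
$\delta_x\ge r_x-1$, and $\delta_x>0$ at singular points. So $b\le2p_a$, with equality only
if $C'$ is smooth.
\end{proof}

\subsection{Trivialization}

Let $A$ be the closure of $R'$ in the Banach algebra $H^u$, and put
$\Sigma=C'\setminus\iota(D)$. Let $P=\GC(A)$. It is a Lie subgroup of $L\GC$ with Lie algebra
$A\otimes\gc$.

\begin{lem}\label{lem:oka}
The set $\Sigma$ is compact and is the maximal ideal space of $A$. The homomorphism
$P\to\mathrm{Map}(\Sigma,\GC)$ to the group of continuous maps is a weak homotopy
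equivalence, and $P$ has the weak homotopy type of $G\times(\Omega G)^b$.
\end{lem}

\begin{proof}
The map $\iota|_D$ lifts to an open embedding of $D$ in the normalization of $C'$. The
complement of its image is compact, and the frontier of this complement lies over
$\iota(S^1)$. So on the complement, every $f\in R'$ satisfies $|f|\le\max_{S^1}|f|$. By
Lemma \ref{lem:curve}(2), the image of the complement in $C'$ misses $\iota(D)$. This
image is therefore $\Sigma$. Since $\max_{S^1}|f|$ is the spectral radius of $f$ in $A$, the
characters of $R'$ that extend to $A$ are exactly the points of $\Sigma$.

The second claim is the Oka principle of Novodvorskii, Taylor and Raeburn, which
holds for every unital commutative Banach algebra \cite{T,Rb}. Finally, $\Sigma$ is the
decreasing intersection, as $r\downarrow1$, of the compact sets obtained from $C'$ by
removing the image of the disc $|z|>r$. Each of them is a deformation retract of
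$C'\setminus\infty$, which is homotopy equivalent to a wedge of $b$ circles. The homotopy
groups of $\mathrm{Map}(\Sigma,\GC)$ are the direct limits of those of the corresponding
mapping spaces. This gives the last claim.
\end{proof}

A priori, $\E$ could be twisted by outer automorphisms of $\gc$. Hypothesis (H2)
excludes this.

\begin{lem}\label{lem:triv}
There are a loop $\gamma$ of class $u$ in the adjoint group of $\gc$, and an ideal
$I$ of $R'$ which is contained in $R$ and has its zeros over $B$, such that
$$I^2\Rr\subset\gamma(I\otimes\gc)\subset\Rr .$$
If $B$ is empty, one can take $I=R$.
\end{lem}

\begin{proof}
Near a point of $\Sigma$ outside $B$, the coordinates of $\zeta\in\Rr$ in $\E$ are given by its
Killing products with a local frame chosen in $\Rr$. These products lie in $R'$, so
they are bounded on $\Sigma$ by $C\|\zeta\|_u$. Hence every $\zeta\in\Ss$ defines a continuous
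section of $\E$ over this part of $\Sigma$, and each evaluation $\Ss\to\E_x$ is a continuous
surjective homomorphism.

Let $e$ be in the centre of $G$. By (H2) it lies in $S$, which is connected. So
$e=\exp\zeta_1\cdots\exp\zeta_n$ with $\zeta_i\in\Ss$. Form the product
$\exp\zeta_1(x)\cdots\exp\zeta_n(x)$ in the simply connected group of $\E_x$. It acts trivially
on $\E_x$, because $e$ acts trivially on $\Ss$. So it is central. It equals $e$ on
$\iota(S^1)$, and we extend it by $e$ over $\iota(D)$.

Thus every element of the centre extends to a section of the local system of
centres on $C\setminus B$. The group of outer automorphisms of a simply connected simple
group acts faithfully on its centre, as one checks for the types $A_n$, $D_n$ and
$E_6$. So the structure group of $\E$ on $C\setminus B$ reduces to the adjoint group.

A principal bundle with connected semisimple group on a complex affine curve is
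trivial, even if the curve is singular \cite[Theorem 1.1]{BF}. Choose a
trivialization over $C\setminus(B\cup\infty)$, and let $\gamma$ be its restriction to $S^1$. After
composing with a constant automorphism, $\gamma$ lies in the adjoint group. The finite
$R$-modules $\Rr$ and $\gamma(R'\otimes\gc)$ agree outside $B$. So a small enough ideal $I$ with
zeros over $B$ multiplies each of them into the other.
\end{proof}

Write $\gamma=\Ad_k\circ\gamma_0$, where $k\in L\GC$ and $\gamma_0$ is a smooth based loop in the
compact adjoint group. Replace $m$ by $k^{-1}m$, compose the action with the
automorphism $\gamma_0$ of $LG$, and replace $\Phi$ by $\gamma_0^{-1}\cdot\Phi$. The result is again a
proper Hamiltonian $LG$-space, with the same $\omega$, $J$, $U$ and $\Omega G$-orbits. We call
this the \emph{normalized action}. Let $\hat I$ be the closure of $I$ in $A$. For the
normalized action, Lemma \ref{lem:triv} says that
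\begin{equation}\label{eq:sandwich}
\mathfrak k'\subset\hat I\otimes\gc\subset\Ss,
\end{equation}
where $\mathfrak k'$ is a closed ideal of finite codimension in $\Ss$.

\section{The third homotopy group}

In this section we use the normalized action. By Lemma \ref{lem:oka}, $P$ is
connected and simply connected. So it maps onto the simply connected finite
dimensional group $\bar P$ with Lie algebra $(A/\hat I)\otimes\gc$. The kernel $K$ is connected,
hence contained in $S$. The group $\bar P$ acts on the fixed point set
$$F=\M^K=\{x\in\M:\ I\otimes\gc\subset\Ss_x\},$$
which contains $m$.

\begin{lem}\label{lem:compact}
The set $F$ is compact.
\end{lem}

\begin{proof}
Let $x\in F$ and $\nu=\Phi(x)-\Phi(m)$. Subtract the second identity of \eqref{eq:stab}
at $m$ from the same identity at $x$. This shows that $\nu$ annihilates $I^2\otimes\gc$,
whose closure has finite codimension in $\Ss$. Now
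$\re\Ss=\{\xi:J\xi_\M(m)\in a_m(L\Gg)\}$ has finite codimension in $L\Gg$. So the real forms
that annihilate $I^2\otimes\gc$ make up a finite dimensional space. As $\Phi$ is proper and
$F$ is closed, it suffices to show that $\nu$ is bounded on $F$.

If not, there is a sequence in $F$ along which $\|\nu\|\to\infty$ and $\nu/\|\nu\|$ has a limit
$\nu_\infty\neq0$. Apply the inequality $Q_{\Phi(x)}\ge0$ of \eqref{eq:stab} to
$\zeta=f(y_1+iy_2)$, with $f\in I$ and $y_1,y_2\in\Gg$. In the limit we get
$\la\nu_\infty,|f|^2[y_1,y_2]\ra\le0$. Exchanging $y_1$ and $y_2$ gives equality. So the
components of $\nu_\infty$ annihilate the algebra
$\mathcal B=I^2+I\bar I+\bar I^2$, where the bar denotes complex conjugation.

The annihilator of $\mathcal B$ in $H^{u-1}$ is thus nonzero. It is finite dimensional and
stable under multiplication by $\mathcal B$, so it contains a common eigenvector. Every
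function in $I^2$ is constant on the support of this eigenvector. By Lemma
\ref{lem:curve}(1), $I^2$ separates the points of $S^1$, so the support is a single
point. This is impossible, as $u-1>-\half$.
\end{proof}

The next argument is a variant of the fixed point theorem for linear groups
acting on compact K\"ahler manifolds \cite{So}.

\begin{lem}\label{lem:null}
The orbit map $\bar P\to F\to M$ of the point $m$ induces zero on $\pi_3$.
\end{lem}

\begin{proof}
By Bott's theorem, $\pi_3(\bar P)$ is generated by homomorphisms $SU(2)\to\bar P$. Fix one and
extend it to $SL_2(\cc)$. Pull $\omega$ back to $SL_2(\cc)$ by the holomorphic map $k\mapsto km$, and
average over left translations by $SU(2)$. This gives a closed invariant form
$\bar\omega$. Let $\xi_1,\xi_2,\xi_3=[\xi_1,\xi_2]$ be a basis of $\mathfrak{su}(2)$, viewed as right invariant
vector fields, and put
$$\psi=\bar\omega(\xi_1,\xi_2),\qquad\phi=\bar\omega(\xi_3,i\xi_3)\ge0 .$$
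Both $\psi(k)$ and $\phi(k)$ are the values at $km$ of continuous functions on $F$. So $\psi$ is
bounded. Since $d\psi=\pm\bar\omega(\xi_3,\cdot)$, the derivative of $\psi$ along the path $\exp(i\tau\xi_3)$
is $\pm\phi$. Hence the path $\exp(i\tau\xi_3)m$ has a limit point $x\in F$ at which $\phi$
vanishes. This point is fixed by the circle that $\xi_3$ generates.

The $SU(2)$-orbit map of $x$ thus factors through $S^2$. It is null homotopic in $M$,
since $\pi_2(M)=0$. It is also a uniform limit of orbit maps that are homotopic to
the one of $m$. So the latter is null homotopic in $M$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $b_3(M)\le b$.
\end{prop}

\begin{proof}
The universal cover of $S$ maps onto the simply connected finite dimensional group
with Lie algebra $\Ss/\mathfrak k'$. That group has trivial $\pi_2$. So $\pi_2(S)$ comes from the
kernel, which maps into $K$ by \eqref{eq:sandwich}. Thus $\pi_2(K)\to\pi_2(S)$ is onto.
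Comparing the homotopy sequences of $L\GC/K$ and $U=L\GC/S$, we see that
$\pi_3(L\GC/K)\to\pi_3(U)$ is onto. By Proposition \ref{prop:dense}, so is
$\pi_3(L\GC/K)\to\pi_3(M)$.

Consider the fibration $\bar P\to L\GC/K\to L\GC/P$. By Lemma \ref{lem:null}, the rank of
$\pi_3(M)$ is at most that of $\pi_3(L\GC/P)$. The constant loops lie in $P$, and they
generate a subgroup of finite index in $\pi_3(L\GC)$, because $\pi_4(G)$ is finite. So
the rank of $\pi_3(L\GC/P)$ is at most the rank of $\pi_2(P)$, which is $b$ by Lemma
\ref{lem:oka}. By (H1) and the Hurewicz theorem, $\pi_3(M)$ has rank $b_3(M)$.
\end{proof}

\section{Classification of K\"ahler structures}\label{sec:class}

\subsection{The general case}

We return to the given exponent $s\ge1$. The two bounds on $b$ combine as follows.

\begin{them}\label{thm:general}
Let $\M$ be a proper Hamiltonian $LG$-space with a K\"ahler structure. Assume that
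{\rm(H1)--(H3)} hold, or that $M$ is a point. Then
$$\dim M\ge b_3(M)\dim G .$$
If equality holds, then $\M$ is equivariantly biholomorphic to
$L\GC/\gamma_0(\GC(\Sigma))$, where $\Sigma$ is a Riemann surface of genus $\half b_3(M)$ with
boundary $S^1$, and $\gamma_0$ is a smooth loop in the adjoint group of $G$.
\end{them}

\begin{proof}
The inequality follows from Propositions \ref{prop:upper} and \ref{prop:lower}.
Suppose that equality holds. Then $B$ is empty, and $C$ is smooth of genus $g$ with
$2g=b_3(M)$ and $\dim M=2gd$. The set $\Sigma$ is the complement of a Jordan domain in
$C$. By Carath\'eodory's theorem, it is a Riemann surface with boundary $S^1$. We use
the normalized action, and begin at the exponent $u$. By Lemma \ref{lem:triv},
$\Ss=A\otimes\gc$. As $S$ and $P$ are connected, $S=P$.

\emph{The orbit $U$ is all of $\M^u$.} Let $P_1=P\cap\Omega\GC$, so that $U=\Omega\GC/P_1$. The space
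$\Omega G\backslash\Omega\GC$ is contractible by the polar decomposition. It is a principal
$P_1$-bundle over the open subset $\Omega G\backslash U$ of $M$. By Lemma \ref{lem:oka},
restriction to a wedge of $2g$ circles in $\Sigma$ is a weak equivalence of groups from
$P_1$ to the based continuous loops in $\GC^{2g}$. So $\Omega G\backslash U$ has the weak homotopy
type of $G^{2g}$, and has nonzero homology in degree $2gd=\dim M$. No proper open
subset of the connected manifold $M$ has this property.

\emph{The algebra $A$ consists of all functions of class $u$ that extend
holomorphically over $\Sigma$.} Since $a_m$ is onto, $V/(\Ss+L\Gg)$ is the normal space of
the $LG$-orbit of $m$. As $G$ fixes $m$, this space has dimension $\dim M=2gd$. So
$\re A$ has codimension $2g$ among the real functions of class $u$. Now associate to
a real function on $S^1$ the $2g$ periods of the conjugate differential of its
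harmonic extension to $\Sigma$. These are linearly independent measures on $S^1$, and
they vanish on real parts of holomorphic functions. Hence every function of class
$u$ that extends holomorphically has the same real part as some element of $A$, and
so belongs to $A$. Thus $P=\GC(\Sigma)$ at the exponent $u$.

\emph{Passage to the exponent $s$.} For the normalized action $\Phi(m)$ is $G$-invariant,
hence zero. So $m\in\M^s$. At each point of $\M^s$, the normal space of the $LG$-orbit is
finite dimensional and is the same for $s$ and for $u$. Since $V^u$ maps onto it, so
does the dense subspace $V^s$. Thus all orbits of $L\GC^s$ in $\M^s$ are open, and the
action is transitive. The stabilizer of $m$ is $P\cap L\GC^s$. Undoing the normalization
gives the statement.
\end{proof}

The same count at the exponent $s$ shows that, for $A^s=A\cap H^s$,
\begin{equation}\label{eq:periods}
\re A^s\ \text{ is the kernel of the $2g$ periods in }H^s(S^1,\rr).
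\end{equation}
In particular $A^s$ is dense in $A$.

\subsection{Moduli spaces of flat connections}

We can now prove the main result.

\begin{them}\label{thm:main}
Let $G$ be compact, simple and simply connected, and let $g\ge0$ and $s\ge1$.
\begin{enumerate}
\item For every K\"ahler structure on $\M_g$ there is a Riemann surface $\Sigma$ with
boundary $S^1$, unique up to isomorphism, such that $\M_g$ is equivariantly
biholomorphic to $L\GC/\GC(\Sigma)$. The genus of $\Sigma$ is $g$.
\item For $s>3/2$, this sets up a bijection between K\"ahler structures on $\M_g$, up to
equivariant biholomorphism, and isomorphism classes of Riemann surfaces of
genus $g$ whose boundary is parametrized by a diffeomorphism of Sobolev class $s$.
\end{enumerate}
\end{them}

\begin{proof}
\emph{Existence.} The space $M=G^{2g}$ satisfies (H1) and (H2), and
$\dim M=d\,b_3(M)$. We check (H3) for $g\ge1$. Let $n\in G$ represent a Coxeter element.
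The map $t\mapsto ntn^{-1}t^{-1}$ is an isogeny of $T$. So $\Hol(\mu_0)=ntn^{-1}t^{-1}$ for some
$t\in T$. The stabilizer of $(n,t,1,\dots,1)$ lies in the centralizer $T$ of $\Hol(\mu_0)$
and commutes with $n$. It is therefore finite.

Theorem \ref{thm:general} now applies. Let $m_0$ be the trivial connection. At the
exponent $u$, the algebra $\Ss_{m_0}$ is conjugate to $A\otimes\gc$ by a loop. So it is an
$A$-module, and the inner products of its elements lie in $A$. It also contains the
constant loops. Hence $\Ss_{m_0}=A\otimes\gc$, and the stabilizer of $m_0$, being connected,
is $P$. The orbit map of $m_0$ is the required biholomorphism.

\emph{Uniqueness.} The algebra $A^s$ is spanned by the inner products $(\zeta,\zeta')$ of
elements of $\Ss_x$, for any $x\in\M_g$. So it depends only on the equivariant
biholomorphism class. Suppose that $\Sigma'$ gives the same algebra. Each point of $\Sigma'$
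defines a character of $A^s$ that is bounded by the maximum on $S^1$, hence a point of
$\Sigma$. The resulting map $\Sigma'\to\Sigma$ is continuous, holomorphic in the interior, and
the identity on $S^1$. It has degree one, so it is an isomorphism.

\emph{Regularity.} Let $s>3/2$ and $p\in S^1$. Let $w$ be a conformal map from a
neighbourhood of $p$ in $\Sigma$ onto a half-disc, real on the boundary, with $w(p)=0$.
We must show that $w|_{S^1}$ is of class $s$ near $p$, and that $w'(p)\ne0$.

If $f\in A^s$ and $\varphi=\re f$ vanishes on $S^1$ near $p$, then Schwarz reflection gives
$f=i\Psi(w)$ near $p$, with $\Psi$ real analytic. Up to sign, $\Psi'(0)$ is the normal
derivative at $p$ of the harmonic extension of $\varphi$. It is the integral of $\varphi$ against
a positive measure on $S^1\setminus p$, comparable to $dw/w^2$ near $p$. This measure has
infinite mass, so it is not a combination of the periods. By \eqref{eq:periods}
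we can therefore choose $f$ with $\Psi'(0)\ne0$. Then $w=\Psi^{-1}(\im f)$ is of class $s$
near $p$.

Suppose that $w'(p)=0$. The continuous functional $\re f\mapsto\im f'(p)$ on $\re A^s$
then vanishes on functions that are zero near $p$. Extend it to $H^s(S^1,\rr)$. After
subtracting a combination of the periods, it becomes a real distribution
supported at $p$. Applying this to $f$ and $if$, we find real numbers $c_j$ with
$$-if'(p)=\sum_jc_jf^{(j)}(p),\qquad\forall f\in A^s .$$
By \eqref{eq:periods} there is $f\in A^s$ with $f(p)=0$ and $f'(p)\ne0$, because the
derivative at $p$ is not a measure. Testing the identity on the powers of $f$, from
the highest downwards, gives $c_j=0$ for $j\ge2$ and then $c_1=-i$. This is a
contradiction.

\emph{Surjectivity.} Surfaces with smoothly parametrized boundary occur by
\cite{D} and \cite[\S3]{W}. Any parametrization of class $s$ differs from a smooth
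one by an orientation preserving diffeomorphism of $S^1$ of class $s$ that fixes
the base point. Such a diffeomorphism acts continuously on $LG$ and on $L\Gg^*$. It
preserves the holonomy and the universal two-form of \cite{AMM}. So it acts on
\eqref{eq:fibre} by a symplectomorphism that normalizes the action of $LG$. It
therefore carries the Hodge star to a K\"ahler structure with the required
parametrization.
\end{proof}

\begin{numrmk}
For $g=0$, the space $\M_0=\Omega G$ is homogeneous under $LG$ and has a single
$G$-fixed point, so it has no nontrivial equivariant diffeomorphism. For $s>3/2$,
the invariant K\"ahler structures on $\Omega G$ thus form a single orbit of the group
of orientation preserving diffeomorphisms of $S^1$ of class $s$, with stabilizer
$PSL_2(\rr)$.
\end{numrmk}

\begin{numrmk}
The contrast with $U(1)$ comes from the form $\mathsf p$, which turns the Lie bracket of a
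stabilizer into a commutative algebra of multipliers. Surfaces with several
boundary circles or with marked points are not treated here. Marked points will
require a new argument, since \eqref{eq:pic} fails for them in general.
\end{numrmk}

\end{document}
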